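\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage,enumitem}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}

\begin{document}

\title[A short proof of a theorem on disjoint cycles]{A short proof of the Kierstead--Kostochka--Yeager Theorem on disjoint cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Corr\'adi--Hajnal Theorem of 1963 guarantees $k$ disjoint cycles in any graph with at least $3k$ vertices and minimum degree at least $2k$. Kierstead, Kostochka and Yeager found an Ore-type refinement. If $k\ge3$, $n\ge3k+1$, and any two nonadjacent vertices of an $n$-vertex graph have degree sum at least $4k-3$, then the graph has $k$ disjoint cycles or an independent set of size $n-2k+1$, apart from two graphs on ten vertices. We give a short proof of this theorem. It uses only exchanges of vertices and counting, and relies on no other degree condition for disjoint cycles.
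\end{abstract}
\maketitle

{\small Mathematics Subject Classification: 05C35, 05C38, 05C70.\par}
{\small Keywords: Disjoint cycles, Ore-degree, independence number.\par}

\section{Introduction}

Graphs are finite and simple, and \emph{disjoint} means vertex-disjoint. The order, minimum degree and independence number of $G$ are written $|G|$, $\delta(G)$ and $\alpha(G)$. The least degree sum of two distinct nonadjacent vertices is $\sigma_2(G)$; it is infinite if $G$ is complete.

The starting point is a 1963 theorem of Corr\'adi and Hajnal.

\begin{thm}[\cite{CH}]
If $k\ge1$, $|G|\ge3k$ and $\delta(G)\ge2k$, then $G$ has $k$ disjoint cycles.
\end{thm}

Enomoto and Wang showed that a bound on degree sums is enough.

\begin{thm}[\cite{En,Wa}]
If $k\ge1$, $|G|\ge3k$ and $\sigma_2(G)\ge4k-1$, then $G$ has $k$ disjoint cycles.
\end{thm}

A cycle has at least two vertices outside any independent set. So $k$ disjoint cycles force $\alpha(G)\le|G|-2k$, and $K_{2k-1,n-2k+1}$ with $n$ large shows that neither degree bound can be lowered. Dirac~\cite{Di} asked for a description of the $(2k-1)$-connected graphs without $k$ disjoint cycles. In answering him, Kierstead, Kostochka and Yeager~\cite{KKY} showed that for $k\ge3$ and $|G|>3k$ a large independent set is the only obstruction down to $\sigma_2(G)=4k-3$, with the following two exceptions.

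\begin{example}
To form $\mathbf Y_1$, delete an edge $ab$ from $K_8$ and add a path $aa'b'b$ through two new vertices.
\end{example}

\begin{example}
To form $\mathbf Y_2$, start with $K_{3,4}$ and add two adjacent vertices $u,u'$. Join $u$ to two vertices of the larger part and $u'$ to the other two. Then add a vertex $h$ adjacent to all nine vertices.
\end{example}

\begin{thm}[\cite{KKY}]\label{main}
Let $k\ge3$, and let $G$ be a graph such that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $|G|\ge3k+1$,
\item $\sigma_2(G)\ge4k-3$,
\item $\alpha(G)\le|G|-2k$,
\end{enumerate}
and $G\notin\{\mathbf Y_1,\mathbf Y_2\}$ if $k=3$. Then $G$ has $k$ disjoint cycles. Moreover, when $k$ is fixed, one can in polynomial time either find $k$ disjoint cycles in a given graph or show that it violates a hypothesis.
\end{thm}

Theorem~\ref{main} underlies the answer to Dirac's question for graphs~\cite{KKY} and multigraphs~\cite{KKY2}. The case $|G|=3k$ was settled separately in~\cite{KKMY}. The only proof of Theorem~\ref{main} known to us is the original one, and our purpose is to give a simpler one.

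We keep the framework of~\cite{KKY}, which follows that of~\cite{En,Wa}: in an edge-maximal counterexample, take $k-1$ disjoint cycles of least total length and study the forest $R$ that remains. Several counts also come from~\cite{KKY}: the bound of seven edges between a $4$-vertex path and a cycle, the comparison of a leaf with an end of a longest path, and the sum of degrees over a $4$-cycle. All are proved here. The savings come from four changes.

First, when $R$ is a $4$-vertex path, we exclude seven edges to a cycle at the outset. All degree inequalities then become equalities, and this replaces the longest case analysis of~\cite{KKY}. Second, when $R$ is not a path, minimizing its number of vertices of small degree quickly makes it a star. Third, when $|R|=3$, our Key Lemma bounds the neighbors of a single vertex on a cycle, where that of~\cite{KKY} concerns a pair; the bound can then be applied to every vertex released by an exchange. Fourth, one short argument using (H3) finishes both of the last two cases.

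Section~\ref{proof} shows that the cycles exist and is self-contained. Section~\ref{alg} gives the algorithm.

\medskip
\noindent\textbf{Notation.}
For disjoint vertex sets $A$ and $B$, the number of edges between them is $\|A,B\|$. We let a subgraph or a single vertex stand for its vertex set, and a vertex set for the subgraph it induces. As in~\cite{KKY}, a vertex $v$ is \emph{high} if $d(v)\ge2k-1$ and \emph{low} if not, where $d$ always denotes the degree in $G$. By (H2), \emph{any two low vertices are adjacent}. A \emph{bud} of a forest is a vertex with at most one neighbor in the forest.

\section{Proof of Theorem~\ref{main}}\label{proof}

Suppose $G$ satisfies the hypotheses but has no $k$ disjoint cycles. Adding edges preserves (H1)--(H3). For $k=3$, no proper spanning subgraph of $\mathbf Y_i$ satisfies (H2), since every edge of $\mathbf Y_i$ has an end in a nonadjacent pair with degree sum $9$. So we may assume that $G$ is edge-maximal without $k$ disjoint cycles. By (H1), $G$ is not complete. Adding a missing edge creates $k$ disjoint cycles, so $G$ contains $k-1$ cycles and a $3$-vertex path, all disjoint.

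A \emph{packing} is a set $\CC$ of $k-1$ disjoint cycles of least possible total length. Its \emph{remainder} is the forest $R=G-\bigcup\CC$. All remainders have the same order $m\ge3$, and if $m=3$ then some remainder is a path. We use two facts constantly: $R\cup C$ has no two disjoint cycles for $C\in\CC$, and no cycles of $\CC$ can be replaced by equally many cycles of smaller total length.

\begin{claim}\label{basic}
Let $\CC$ be a packing with remainder $R$, and let $C\in\CC$ and $v\in R$.
\begin{enumerate}[label=(\alph*)]
\item $C$ is induced. If $\|v,C\|\ge2$, then $C$ is a triangle, or $C$ is a $4$-cycle and the neighbors of $v$ on $C$ are two opposite vertices.
\item If $z\in C$ and $\|v,C-z\|\ge2$, then replacing $C$ by a cycle in $C-z+v$ gives a packing with remainder $R-v+z$. Hence $z$ has at most one neighbor in each component of $R-v$.
\end{enumerate}
\end{claim}

\begin{proof}
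A chord would give a shorter cycle. If two neighbors of $v$ are at distance $t$ on $C$, then $2t\le|C|\le t+2$ by minimality. This gives (a), and (b) is immediate.
\end{proof}

We call the operation in (b) \emph{swapping $v$ with $z$}. A vertex of $R$ with three neighbors on $C$ can be swapped with any vertex of $C$. One with two neighbors can be swapped with any of its nonneighbors on $C$.

If $v_1\dots v_t$ is an induced path or cycle with $t\ge4$, then (H2) applies to each pair $v_i,v_{i+2}$, with indices modulo $t$. Thus
\begin{equation}\label{sum}
d(v_1)+\dots+d(v_t)\ge t(4k-3)/2.
\end{equation}

\begin{claim}\label{five}
Let $P$ be a path with ends $a\ne b$, and let $C$ be a triangle disjoint from $P$ with $\|\{a,b\},C\|\ge5$. For every $z\in C$, one of $a,b$ is adjacent to $z$ while the other is adjacent to both vertices of $C-z$. If an inner vertex of $P$ has a neighbor on $C$, then $P\cup C$ has two disjoint cycles.
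\end{claim}

\begin{proof}
The first assertion holds because at most one edge between $\{a,b\}$ and $C$ is missing. For the second, let $z$ be a neighbor of the inner vertex.
\end{proof}

A version of the next claim, with one of the two bounds raised to four, appears in Gao~\cite[Observation~2.4]{Gao}.

\begin{claim}\label{two}
Let $A$ and $B$ be paths and $C$ a cycle, all disjoint, such that $A\cup B\cup C$ has no two disjoint cycles. If $\|A,C\|\ge3$ and $\|B,C\|\ge3$, then
\begin{enumerate}[label=(\roman*)]
\item some $h\in C$ satisfies $\|A,C-h\|\le1$ and $\|B,C-h\|\le1$, or
\item $\|A,C\|=\|B,C\|=3$, and $A$ and $B$ have the same three neighbors on $C$.
\end{enumerate}
\end{claim}

\begin{proof}
If $h\in C$ has two neighbors in $A$, then $\|B,C-h\|\le1$. So $h$ has two neighbors in $B$, and (i) follows. By symmetry, we may now assume that each vertex of $C$ has at most one neighbor in $A$ and at most one in $B$.

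Three neighbors $x_1,x_2,x_3$ of $A$ divide $C$ into three closed arcs. Each arc forms a cycle with part of $A$, so its complement in $C$ receives at most one edge from $B$. The three complements cover each $x_i$ once and every other vertex of $C$ twice. Hence the neighbors of $B$ on $C$ are exactly $x_1,x_2,x_3$, and (ii) follows by symmetry.
\end{proof}

Hypothesis (H3) is used only through the following claim.

\begin{claim}\label{star}
Suppose the remainder $R$ of a packing $\CC$ is a star with center $r$. Let $S$ consist of $r$ and two vertices from each cycle of $\CC$. Suppose $N(v)\subseteq S$ for every leaf $v$ of $R$, and $N(a)=N(b)=S$ for two leaves $a,b$. Then $a$ can be swapped with some $z\notin S\cup N(r)$, after which $z$ can be swapped with some $y\in S$.
\end{claim}

\begin{proof}
As $|S|=2k-1$, (H3) gives an edge $zz'$ in $G-S$. Neither end is in $R$, and by Claim~\ref{basic}(a) the ends lie on different cycles. Swapping $a$ with $z$ and $b$ with $z'$ gives a remainder containing $r,z,z'$. So we may assume $z\notin N(r)$.

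Now swap only $a$ with $z$. Then $z$ is isolated in the remainder, and $d(z)\ge4k-3-d(a)=2(k-1)$. So either $z$ has three neighbors on some cycle, or it has exactly two on every cycle, including the cycle through its neighbor $z'\notin S$. In both cases $z$ can be swapped with a vertex of $S$.
\end{proof}

\subsection{$R$ is not a long path}

This subsection proves the following lemma.

\begin{lem}\label{nopath}
If $m\ge4$, then no remainder is a path.
\end{lem}

Suppose $m\ge4$ and there is a \emph{path packing}, that is, a packing whose remainder is a path. The claims below concern an arbitrary path packing $\CC$, with remainder $R=aa'\dots b'b$. By (H2),
\begin{equation}\label{ends}
\sum_{C\in\CC}\|\{a,b\},C\|\ge4(k-1)-1.
\end{equation}
Call $C\in\CC$ \emph{heavy} if $\|R,C\|=7$.

\begin{claim}\label{four}
We have $m=4$ and $\|R,C\|\le7$ for all $C\in\CC$. At least $2(k-3)$ cycles are heavy. If $C$ is heavy, then up to reversing $R$,
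\[
\|a,C\|=2,\qquad\|a',C\|=3,\qquad\|\{b',b\},C\|=2.
\]
\end{claim}

\begin{proof}
Suppose $\|R,C\|>m+2$. Let $A$ be the shortest initial segment of $R$ with $\|A,C\|\ge3$, and let $w$ be its last vertex. Both outcomes of Claim~\ref{two} for $A$ and $R-A$ give $\|R,C\|\le m+2$, so $\|R-A,C\|\le2$. Also $\|A-w,C\|\le2$ and $\|w,C\|\le3$. Hence $m=4$ and all three bounds are attained, so $C$ is heavy and has the stated form.

If $m\ge5$, then \eqref{sum} now gives $m(4k-3)/2\le2(m-1)+(k-1)(m+2)$. This says $m(2k-5)\le4k-8$, which is false for $k\ge3$. So $m=4$. The bound on the number of heavy cycles follows from
\begin{equation}\label{total}
\sum_{C\in\CC}\|R,C\|=\bigl(d(a)+d(b')\bigr)+\bigl(d(a')+d(b)\bigr)-6\ge6(k-1)+2(k-3).
\end{equation}
This proves the claim.
\end{proof}

If $R\cup C$ is split in another way into a path remainder and a cycle, the number of edges between the two parts is unchanged. In particular, the new cycle is heavy exactly when $C$ is.

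\begin{claim}\label{hub}
Let $C\in\CC$ with $\|a,C\|=2$, $\|a',C\|\ge1$ and $\|\{b',b\},C\|\ge3$. Then $a'$ has just one neighbor on $C$, and this neighbor is adjacent to all of $R$.
\end{claim}

\begin{proof}
Apply Claim~\ref{two} to $aa'$ and $b'b$. In outcome (ii), the neighbor of $a'$ on $C$ has two neighbors in $R-a$ and can be swapped with $a$, which is impossible. So (i) holds. Then $h$ is adjacent to all of $R$, and the only edge from $aa'$ to $C-h$ is at $a$.
\end{proof}

\begin{claim}\label{atmost}
If some $C\in\CC$ is heavy, then $\|\{a,b\},D\|\le4$ for all $D\in\CC$.
\end{claim}

\begin{proof}
Orient $R$ as in Claim~\ref{four}, and suppose $\|\{a,b\},D\|\ge5$. Then $D$ is a triangle, and $\|\{a',b'\},D\|=0$ by Claim~\ref{five}. So $D$ is not heavy. We can swap $b$ with some neighbor $z\in D$ of $a$, obtaining the remainder $zaa'b'$ and a triangle $D'$.

The new ends $z,b'$ send at most $3+1$ edges to $D'$. They send at most two to $C$, since $a,a'$ send five. By \eqref{ends} they send at least five to a third cycle, so $k\ge4$. Neither that cycle nor $D'$ is heavy in the new packing. Hence $2(k-3)\le k-3$, a contradiction.
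\end{proof}

\begin{claim}\label{noheavy}
No cycle of $\CC$ is heavy.
\end{claim}

\begin{proof}
Suppose $C$ is heavy, and orient $R$ as in Claim~\ref{four}. Let $c$ be the nonneighbor of $a$ on $C$, and put $B=\{b',b\}$. Then $T=C-c+a'$ is a triangle, and $a$ and $c$ are adjacent to all of $T$. Swapping $a$ with $c$ shows that $\|c,B\|=0$. No $z\in C$ has two neighbors in $B$, as $C-z+a'$ is a triangle. So every vertex of $T$ has exactly one neighbor in $B$. Consequently, for all $v\in\{a,c\}$ and $t\in T$, the set $\{v,t\}\cup B$ is the remainder of a path packing consisting of $\CC-C$ and a heavy triangle.

Write $B=\{x,y\}$ and $T=\{t_1,t_2,t_3\}$, with $x$ adjacent to $t_1$ and $t_2$. Apply \eqref{ends} and Claim~\ref{atmost} to the paths $at_1xy$ and $ct_1xy$. Their ends send only $2+\|y,t_3\|$ edges to the heavy triangle. So $y$ is adjacent to $t_3$, and every $D\in\CC-C$ satisfies
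\[
\|\{a,y\},D\|=\|\{c,y\},D\|=4.
\]
In the same way, the path $at_3yx$ gives $\|\{a,x\},D\|\ge3$. Replacing $C$ by the triangle $xt_1t_2$ leaves a star with center $t_3$ and leaves $a,c,y$. Therefore:
\begin{itemize}
\item[($*$)] if one of $a,c,y$ can be swapped with $z\in D$, the other two are not both adjacent to $z$.
\end{itemize}

Fix $D\in\CC-C$. If $\|y,D\|=1$, then $a$ and $c$ are adjacent to all of $D$, contrary to ($*$). Suppose $\|y,D\|=3$. Then $\|a,D\|=\|c,D\|=1$ and $\|x,D\|\ge2$. Swapping $y$ out of $at_1xy$ and $ct_1xy$ shows that no neighbor of $x$ on $D$ is adjacent to $a$ or $c$. So $a$ and $c$ have the same neighbor on $D$, contrary to ($*$).

Thus each of $a,c,y$ has two neighbors on $D$. By ($*$), no vertex of $D$ is adjacent to exactly two of them, so by Claim~\ref{basic}(a) they all have the same two neighbors. Let $z$ be another vertex of $D$. Since $\|B,D\|\ge3$, Claim~\ref{hub} applied to the paths on $\{a,t\}\cup B$ shows that $z$ has no neighbor $t\in T$. In particular, $z$ is adjacent to neither inner vertex of $at_3yx$, so $D$ is not heavy for this path. As $D$ was arbitrary, $2(k-3)\le1$ and $k=3$. But now $d(a)+d(z)\le5+3$, contrary to (H2).
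\end{proof}

It follows that $k=3$ and \eqref{total} is an equality. So in every path packing, each of the two cycles receives exactly six edges from $R$, and
\begin{equation}\label{nine}
d(a)+d(b')=d(a')+d(b)=9.
\end{equation}
In particular, \emph{every path remainder has exactly two low vertices}. The \emph{type} of $C\in\CC$ is $(\|a,C\|,\|a',C\|,\|b',C\|,\|b,C\|)$.

\begin{claim}\label{type}
If $C\in\CC$ and $\|\{a,b\},C\|\ge4$, then $C$ has type $(2,2,0,2)$ or $(2,0,2,2)$.
\end{claim}

\begin{proof}
Otherwise, up to reversing $R$, one of two cases holds.

\smallskip\noindent CASE 1: $C$ has type $(2,1,1,2)$. By Claim~\ref{hub}, some $h\in C$ is adjacent to all of $R$. So $C$ is a triangle, and any two of the three edges $aa'$, $b'b$, $C-h$ span a path remainder. Hence each of these edges contains exactly one low vertex, and these three vertices are pairwise adjacent. But $a'b'$ is the only edge between $aa'$ and $b'b$, and $a'$ has no neighbor in $C-h$. This is a contradiction.

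\smallskip\noindent CASE 2: $\|a,C\|=3$ and $b$ has a neighbor $z_0\in C$. Write $C=z_0z_1z_2$. Each $z_i$ can be swapped with $a$, and $\|R-a,C\|=3$, so each $z_i$ has exactly one neighbor $v_i$ in $R-a$. If $v_1$ came before $v_2$ on $R$, then $a\dots v_1z_1a$ and $v_2\dots bz_0z_2v_2$ would be disjoint cycles. So by symmetry $v_1=v_2$.

The $5$-cycle $Z=aa'b'bz_0$ is induced, and each of $a,z_0,v_1$ forms a triangle with $z_1z_2$. So deleting any one of these three vertices from $Z$ leaves a path remainder. Hence $Z$ has exactly two low vertices, which are adjacent and avoid $a,z_0,v_1$. After reflecting $Z$ to exchange $a$ and $z_0$ if necessary, we have $v_1=b$, and $a',b'$ are low. Now $C$ has type $(3,0,0,3)$.

Let $D$ be the other cycle. For every $z\in C$, both $zaa'b'$ and $a'b'bz$ are remainders of packings containing $D$. By \eqref{nine}, the five vertices of $C+a+b$ have a common degree $4+j$. Each has $j$ neighbors on $D$, while $a'$ and $b'$ have $3-j$ each. Since $a$ is high, $j\ge1$. If $j=3$ then $G=\mathbf Y_1$, and $j=2$ is excluded by Case~1.

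So $j=1$. Let $y\in D$ be a nonneighbor of $b'$; it is high. For any $z\in C$, swapping $b'$ with $y$ in $zaa'b'$ gives a remainder with only one low vertex. This remainder is not a path, so $y$ is adjacent to neither $z$ nor $a'$. Thus $y$ has no neighbors outside $D+a+b$, and $d(y)\le4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{nopath}]
Let $\CC=\{C,D\}$. By \eqref{ends} and Claim~\ref{type}, we may assume that $C$ has type $(2,2,0,2)$. Choose an edge $cz$ of $C$ such that $C-c-z+a+a'$ contains a cycle. If $|C|=3$, take the edge opposite a common neighbor of $a$ and $a'$; if $|C|=4$, any edge will do. The vertex $b$ is adjacent to an end of this edge, say $c$. So $b'bcz$ is the remainder of a path packing containing $D$.

In particular, $z\notin N(b)$. So $b$ can be swapped with $z$ in $\CC$, and $z$ has at most three neighbors in $R\cup C$. Also $b'$ has two neighbors in $R\cup C$, and $b$ has three. By (H2), $\|\{b',z\},D\|\ge4$. Claim~\ref{type} for $b'bcz$ gives $\|b',D\|=\|z,D\|=2$ and $\|b,D\|\in\{0,2\}$. Hence $d(b')=4$, $d(z)=5$ and $d(b)\in\{3,5\}$. But \eqref{nine} for $b'bcz$ says that $d(b)+d(z)=9$.
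\end{proof}

\subsection{$R$ has three vertices}

\begin{lem}\label{three}
$m=3$.
\end{lem}

\begin{proof}
Suppose $m\ge4$. Choose a packing $\CC$ and a path $P$ in its remainder $R$ so that
\begin{enumerate}[label=(O\arabic*)]
\item $P$ is as long as possible, and then
\item $R$ has the fewest low vertices.
\end{enumerate}
Let $a,b$ be the ends of $P$. By Lemma~\ref{nopath}, $R$ has a bud outside $P$. Let $u$ be any such bud. By (O1), $u$ is adjacent to neither $a$ nor $b$, and cannot be swapped with a neighbor of either. So for each $C\in\CC$:
\begin{itemize}
\item[($**$)] if $\|u,C\|=3$, then $a,b$ have no neighbors on $C$; if $\|u,C\|=2$, then all their neighbors on $C$ lie in $N(u)$.
\end{itemize}
Hence every term on the left of
\begin{equation}\label{bud}
\sum_{C\in\CC}\|\{u,b\},C\|\ge4k-3-d_R(u)-d_R(b)\ge4(k-1)-1
\end{equation}
is at most $4$. So all terms equal $4$, except possibly one that equals $3$. Also $R$ has an edge, so $a\ne b$. The same conclusions hold with $a$ in place of $b$.

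A term equal to $4$ has $\|u,C\|=\|b,C\|=2$. Indeed, otherwise $\|b,C\|=3$, $u$ has a single neighbor $z$ on $C$, and $\|a,C\|\ge2$. By Claim~\ref{five}, one end of $P$ can be swapped with $z$ while the other is adjacent to $z$. Then $P$ loses one vertex and gains $z$ and $u$, contrary to (O1).

As $k\ge3$, some term equals $4$. So $u$ can be swapped with a nonneighbor, and (O2) implies that $u$ is high. If $u$ were isolated in $R$, all terms would equal $4$, giving $d(u)=2k-2$. Thus every bud outside $P$ is a high leaf, and so has at least two neighbors on every cycle.

Take a cycle on which $b$ has exactly two neighbors $s,s'$. By ($**$) and \eqref{bud}, every leaf other than $a$ is adjacent to both of them, and $a$ is adjacent to at least one. So $R$ cannot contain two disjoint paths that each join two distinct leaves, since $s$ and $s'$ would close them into disjoint cycles. Hence $R$ is connected and has at most one vertex of degree greater than two. It is not a path, so it is a subdivided star with at least three leaves.

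Now $a$ and $b$ are nonadjacent, so we may assume that $b$ is high. By ($**$), $b$ has exactly two neighbors on each cycle. Let $S_0=N(b)\smallsetminus R$. Again by ($**$), $N(v)\smallsetminus R=S_0$ for every leaf $v\ne a$, and $N(a)\smallsetminus R\subseteq S_0$. By (H2), $a$ misses at most one vertex of $S_0$.

Suppose $R$ is not a star. Then some leaf $v$ has a neighbor $v'\in R$ with $d_R(v')=2$. A path $Q$ in $R$ between two other leaves avoids $v$ and $v'$. Applying (H2) to $v'$ and an end of $Q$ gives $d(v')\ge2k-2\ge4$, so $v'$ has at least two neighbors outside $R$. On each cycle $C$, name the vertices of $S_0$ as $s_C,s'_C$ so that $s_C$ is adjacent to both ends of $Q$ and $s'_C$ is adjacent to $v$. At most one edge between the leaves and $S_0$ is missing. So such a naming exists, and on all but at most one cycle both namings work. We can therefore arrange that $v'$ has a neighbor in $C-s_C$ for some $C$. Then $Q+s_C$ and $C-s_C+v+v'$ contain disjoint cycles, a contradiction.

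So $R$ is a star. Claim~\ref{star}, applied to the leaves $u$ and $b$, gives a remainder $R-u+y$ with $y\in N(b)$. This contradicts (O1).
\end{proof}

\subsection{Key Lemma}

Since $m=3$, (H1) implies that every packing has a cycle of length at least four.

\begin{claim}\label{longest}
If $C$ is a longest cycle of a packing and $E$ is another of its cycles, then $\|C,E\|\le2|C|$.
\end{claim}

\begin{proof}
Suppose not. Then some $w\in C$ has $\|w,E\|\ge3$. Let $B$ be either of the two paths obtained from $C$ by deleting $w$ and one of its neighbors. By minimality, $B\cup E+w$ has no two disjoint cycles. Outcome (i) of Claim~\ref{two} is impossible for $A=w$. So $\|B,E\|\le2$ or $\|B,E\|=\|w,E\|=3$.

The two paths cover $C-w$, so $\|C,E\|\le\max\{|E|+4,9\}$. This forces $|C|=4$ and $\|C,E\|=9$. Then the vertex opposite $w$ has no neighbor on $E$, and the other three vertices have three each. Repeating the argument with a neighbor of $w$ in place of $w$, we find a path $B$ with $\|B,E\|=6$, a contradiction.
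\end{proof}

\begin{lem}\label{key}
Suppose a packing $\CC$ has remainder $\{v,p,q\}$, where $pq$ is an edge. Then $v$ has at most two neighbors on each cycle of $\CC$. Consequently $d(v)\le2k-1$, and if $v$ is high, then it has one neighbor in $\{p,q\}$ and exactly two on each cycle.
\end{lem}

\begin{proof}
Suppose $\|v,D\|=3$ for some $D\in\CC$. Then $K=D+v$ is a $4$-clique. Each of the six vertices of $H=K+p+q$ lies in the remainder of a packing containing $\CC-D$, so Claim~\ref{basic} applies to it. Let $C$ be a longest cycle of $\CC$, and put $\EE=\CC-C-D$. By \eqref{sum} and Claim~\ref{longest},
\begin{equation}\label{CH}
\|C,H\|\ge\frac{4k-3}{2}|C|-2|C|-\sum_{E\in\EE}\|C,E\|\ge\frac52|C|\ge10.
\end{equation}
So $C$ is a $4$-cycle, and at least four vertices of $H$ have two neighbors on $C$. Let $W_1,W_2$ be the two pairs of opposite vertices of $C$. No vertex of $H$ has neighbors in both pairs. By (H2),
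\begin{equation}\label{pair}
\|W_i,H\|+\sum_{E\in\EE}\|W_i,E\|\ge4(k-3)+5\qquad(i=1,2).
\end{equation}

Call $W_i$ \emph{free} if some vertex of $H$ is adjacent to both vertices of $W_{3-i}$. For $E\in\EE$,
\begin{equation}\label{free}
\text{if $W_i$ is free and $\|W_i,E\|\ge5$, then $|E|=3$ and $\|W_{3-i},E\|=0$.}
\end{equation}
Indeed, either vertex of $W_i$ can be swapped into a remainder, so $|E|=3$ by Claim~\ref{basic}(a). An edge from $W_{3-i}$ to $E$ would, by Claim~\ref{five}, give two disjoint triangles to replace $C$ and $E$.

\smallskip\noindent CASE 1: $\|W_1,H\|\ge5$ and $\|W_2,H\|\ge5$. The neighbors of $W_1$ and of $W_2$ split $H$ into two triples, and any two vertices in the same triple have a common neighbor on $C$. If $p$ and $q$ lie in the same triple, then a triangle replaces $C$. Otherwise each triple contains two vertices of $K$, and two triangles replace $C$ and $D$. Both contradict minimality.

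\smallskip\noindent CASE 2: $\|W_2,H\|\le4$, say. Then $W_2$ is free, and \eqref{pair} gives $E\in\EE$ with $\|W_2,E\|\ge5$. By \eqref{free}, $\|W_1,E\|=0$ and $\|C,E\|\le6$. So \eqref{CH} improves to $\|C,H\|\ge12$, and equality must hold. Thus each vertex of $H$ has two neighbors on $C$, and $\|C,E'\|=8$ for all $E'\in\EE-E$.

By \eqref{free}, a free pair sends at most four edges to each such $E'$. Now \eqref{pair} gives $\|W_2,H\|\ge3$. This number is even, so $\|W_2,H\|=4$ and $\|W_1,H\|=8$. Hence $W_1$ is also free, and for $i=1$ the left side of \eqref{pair} is at most $8+4(k-4)$, a contradiction.
\end{proof}

\subsection{Completion of the proof}

Call a packing \emph{good} if its remainder is a path with two high ends. By Lemma~\ref{key}, each end then has exactly two neighbors on each cycle, so all the cycles have length three or four.

A good packing exists. Indeed, take a path remainder $arb$ with the fewest low vertices, and suppose $a$ is low. By Lemma~\ref{key} and (H2), $d(a)\ge2k-2$. So $a$ has at least $2k-3>k-1$ neighbors on the cycles, and exactly two on one of them. Swap $a$ with a nonneighbor $z$. Then $z$ is high, so by Lemma~\ref{key} the new remainder is a path. It has fewer low vertices, a contradiction.

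\begin{claim}\label{pentagon}
Let $Z$ be a $5$-cycle, and let $E$ be a cycle of length three or four disjoint from $Z$. Suppose each vertex of $Z$ has exactly two neighbors on $E$, and these are opposite if $|E|=4$. Then $Z\cup E$ has two disjoint cycles of total length at most $|E|+3$.
\end{claim}

\begin{proof}
If all five neighborhoods on $E$ are equal, there are two disjoint triangles. Otherwise we find an edge $xy$ of $Z$, a common neighbor $z\in E$ of $x$ and $y$, and a vertex $v\in Z$ not adjacent to $z$. This is clear if two consecutive vertices of $Z$ have equal neighborhoods on $E$. If no two do, then at least three neighborhoods occur, as $Z$ is odd. In that case $E$ is a triangle, each of its vertices has a nonneighbor on $Z$, and any edge $xy$ works. Now take the triangle $xyz$ and a cycle in $E-z+v$.
\end{proof}

\begin{lem}\label{twins}
If $arb$ is the remainder of a good packing $\CC$, then every high vertex outside $N(a)$ has neighborhood $N(a)$.
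\end{lem}

\begin{proof}
It is enough to prove that $N(a)=N(b)$ in every good packing. Indeed, any other high vertex $z\notin N(a)$ can be swapped with $a$. By Lemma~\ref{key} it has a neighbor in $\{r,b\}$, which must be $r$. So $zrb$ is the remainder of a good packing, and $N(z)=N(b)$.

Suppose then that $N(a)\ne N(b)$.

\smallskip\noindent CASE 1: $a$ and $b$ have different neighbors on a $4$-cycle $C=w_1w_2w_3w_4$ of $\CC$. Say $a$ is adjacent to $w_1,w_3$, and $b$ to $w_2,w_4$. Since $R\cup C$ has no triangle, $\|r,C\|=0$. Swaps on $C$ give the remainders $w_1ar$ and $rbw_2$. So by Lemma~\ref{key}, each vertex of the $5$-cycle $Z=arbw_2w_1$ has at most two neighbors on each $E\in\CC-C$. Thus $d(r)\le2k-2$ and $d(w_1),d(w_2)\le2k-1$, and (H2) forces equality. Hence each vertex of $Z$ has exactly two neighbors on each such $E$. By Claim~\ref{pentagon}, $C$ and $E$ can be replaced by a shorter pair, a contradiction.

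\smallskip\noindent CASE 2: $a$ and $b$ have the same neighbors on every $4$-cycle of $\CC$. Then $\CC$ has a triangle $D=huu'$ with $a$ adjacent to $h,u$ and $b$ adjacent to $h,u'$. Swaps on $D$ give the remainders $uar$ and $rbu'$. So the $5$-cycle $Z=arbu'u$ is induced, and by Lemma~\ref{key} each of its vertices has at most two neighbors on each cycle of $\CC-D$. For $v\in Z$ we obtain
\begin{equation}\label{tight}
2k-2\le d(v)=2+\|v,h\|+\sum_{E\in\CC-D}\|v,E\|\le2k-1,
\end{equation}
where the lower bound follows from the upper bound for a nonneighbor of $v$ on $Z$. In particular, if $r$ is high, then it is adjacent to $h$.

Let $C=w_1w_2w_3w_4$ be a $4$-cycle of $\CC$, with $a$ and $b$ adjacent to $w_1,w_3$. None of $r,u,u'$ is adjacent to $w_1$ or $w_3$, since each shares an edge of a remainder with $a$ or $b$, and a triangle would replace $C$.

We may assume that $r$ is adjacent to $h$. Otherwise, by \eqref{tight}, $r$ is low and adjacent to $w_2,w_4$. Swapping $r$ with $w_1$ then gives a good packing with the same $a$, $b$ and $D$, in which the middle vertex of the remainder is high.

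Now $u$ and $u'$ have no common neighbor $w$ on $C$, as the triangles $har$ and $uu'w$ would replace $C$ and $D$. By \eqref{tight}, each has exactly one neighbor on $C$; say $uw_2$ and $u'w_4$ are edges. So $u$ and $u'$ are low. Each of $r,w_1,\dots,w_4$ misses one of them and is therefore high. By \eqref{tight}, $r$ is adjacent to $w_2$ and $w_4$. Thus either of $w_1,w_3$ can be swapped with $r$, and so both are adjacent to $h$. Either of $w_2,w_4$ can be swapped with $a$. By Lemma~\ref{key} each has two neighbors on $D$, and so is adjacent to $h$.

We have shown that $R\cup C\cup D$ induces $\mathbf Y_2$, where the parts of $K_{3,4}$ are $\{r,w_1,w_3\}$ and $\{a,b,w_2,w_4\}$. Hence $k\ge4$, and $\CC$ has a third cycle $E$. By \eqref{tight}, each vertex of $Z$ has two neighbors on $E$. Claim~\ref{pentagon} and the triangle $hw_1w_2$ give three disjoint cycles of total length at most $|E|+6$. They replace $C$, $D$ and $E$, a contradiction.
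\end{proof}

We can now reach the final contradiction. Take a good packing $\CC$ with remainder $arb$. By Lemma~\ref{twins}, $S:=N(a)=N(b)$. Claim~\ref{star} lets us swap $a$ with some $z\notin S\cup N(r)$, and then $z$ with some $y\in S$. After the first swap, $z$ has no neighbor in $\{r,b\}$, and $d(z)\ge4k-3-d(a)=2k-2$. By Lemma~\ref{key}, $z$ is low and has exactly two neighbors on each cycle. So $r$ and $y$ are nonneighbors of $z$, and are high. The second swap therefore gives a good packing with remainder $rby$.

Let $C=w_1w_2w_3w_4$ be a $4$-cycle of $\CC$ with $w_1,w_3\in S$. Then $z$ is adjacent to $w_1$ and $w_3$. This is clear if $z\in C$. Otherwise $z$ has two opposite neighbors on $C$. They are not $w_2,w_4$, because one of these is high and so has neighborhood $S$ by Lemma~\ref{twins}.

One of $w_1,w_3$ is high, say $w_1$. It is not adjacent to $r$, since $R\cup C$ has no triangle. Lemma~\ref{twins} for $rby$ gives $N(w_1)=N(r)$. But $z$ is adjacent to $w_1$ and not to $r$. This contradiction proves the first assertion of Theorem~\ref{main}.\qed

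\section{The algorithm}\label{alg}

For fixed $k$, no degree condition is needed to search for $k$ disjoint cycles efficiently; Bodlaender~\cite{Bo} decides their existence in linear time. For completeness we give a routine argument for a polynomial bound. A \emph{feedback set} is a set of vertices meeting every cycle. Erd\H os and P\'osa~\cite{EP} proved that for each $k$ there is an integer $f$ such that every graph without $k$ disjoint cycles has a feedback set of size at most $f$.

Order the vertices of the input graph $G$, and let $G_i$ be induced by the first $i$ of them. By exhaustive search, find the largest $i$ such that $G_i$ has a feedback set $F$ with $|F|\le f+1$. If $G_i\ne G$, then $G_i$ has no feedback set of size at most $f$, and so has $k$ disjoint cycles. In either case it suffices to search $G_i$.

A family of disjoint cycles uses at most $2|F|$ edges incident with $F$. For each choice of at most $2|F|$ such edges, delete the other edges incident with $F$ from $G_i$. The cycle space of the resulting graph has dimension at most $2|F|$, so we can list its cycles and test all $k$-tuples of them. This finds $k$ disjoint cycles in polynomial time whenever they exist.

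If there are none, check (H1) and (H2) directly, and check (H3) by testing whether $G-S$ is edgeless for each set $S$ of $2k-1$ vertices. By Section~\ref{proof}, either one of these hypotheses fails, or $k=3$ and $G$ is one of the ten-vertex graphs $\mathbf Y_1,\mathbf Y_2$. This completes the proof of Theorem~\ref{main}.

\end{document}
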